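\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{notation}[pro]{Notation}
\newtheorem{problem}[pro]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\newtheorem{ex}[pro]{Example}
\newtheorem{reminder}[pro]{Reminder}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\mq}{\mathfrak{MQ}}
\newcommand{\qu}{\mathfrak{Q}}
\newcommand{\dd}{\mathrm{d}}
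\newcommand{\id}{\mathrm{Id}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lo}{\preceq_{\mathrm{lo}}}
\newcommand{\pj}{\mathsf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathopen}
\newcommand{\clo}{\mathclose}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The canonical diffusion]{The canonical diffusion attached to a solution of the Fokker--Planck equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu=(\mu_t)_{t\in[0,1]}$ be a curve of probability measures on $\R$ that solves a Fokker--Planck equation with Borel, $\mu$-integrable coefficients. By the superposition principle, $\mu$ is the family of marginals of a weak solution of the associated stochastic differential equation. We prove that this solution can always be chosen \emph{strongly Markov}, and in a canonical way: among the strongly Markov solutions with marginals $\mu$ there is a greatest one for the lower orthant order. No ellipticity, regularity or uniqueness is assumed. The canonical solution is computed from any other by alternating conditional expectations and projections onto Lipschitz functions.

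It follows that every real It\^o process with integrable characteristics is mimicked, in the sense of Gy\"ongy, by a continuous strongly Markov process.

For the continuity equation, we answer in the negative the two questions of Boubel and Juillet on the strong Markov property. Their Markov-quantile process need not have it, and when it does, it need not be the only representation that does.
\end{abstract}
\maketitle

\section{Introduction}

This article has three main theorems. Theorem \ref{thm:a} solves Problem \ref{problem} below: it attaches a canonical strongly Markov process to every solution of a Fokker--Planck equation on $\R$. Theorem \ref{thm:b} obtains this process as the limit of an explicit scheme. Theorem \ref{thm:c} compares it with the Markov-quantile process of Boubel and Juillet and settles the last open question of \cite{BJ1}.

Theorems \ref{thm:a} and \ref{thm:b} are stated in \S\ref{ss:results}. Their consequences for the mimicking problem and the earlier literature are discussed in \S\ref{ss:relations}, and Theorem \ref{thm:c} is stated in \S\ref{ss:continuity}. The idea of the proofs is explained in \S\ref{ss:insight}.

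\subsection{The problem and its solution}\label{ss:results}

\begin{notation}
We write $\CC$ for the space of continuous paths $[0,1]\to\R$, $X$ for its canonical process and $\F_t=\sigma(X_s,\,s\leq t)$. If $P$ is a probability measure on $\CC$, then $P^{s,t}$ is the law of $(X_s,X_t)$ under $P$.
\end{notation}

\begin{defi}\label{def:solution}
Let $a\geq0$ and $b$ be Borel functions on $[0,1]\times\R$, and put $L_t\varphi=a(t,\cdot)\varphi''+b(t,\cdot)\varphi'$. A \emph{solution} of the Fokker--Planck equation with coefficients $(a,b)$ is a weakly continuous curve $\mu=(\mu_t)_{t\in[0,1]}$ of probability measures on $\R$ such that
\begin{equation}\label{eq:integrable}
\int_0^1\kappa(t)\,\dd t<\infty,\quad\text{where }\kappa(t)=\int (a+|b|)(t,x)\,\dd\mu_t(x),
\end{equation}
and such that $\int\varphi\,\dd\mu_t-\int\varphi\,\dd\mu_0=\int_0^t\!\int L_r\varphi\,\dd\mu_r\,\dd r$ for all $t$ and all $\varphi\in C_c^\infty(\R)$.

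A \emph{representation} of $\mu$ is a probability measure on $\CC$ under which $X_t$ has law $\mu_t$ for every $t$, and $\varphi(X_t)-\int_0^tL_r\varphi(X_r)\,\dd r$ is a martingale for every $\varphi\in C_c^\infty(\R)$. Equivalently, it is the law of a weak solution with marginals $\mu$ of
\begin{equation}\label{eq:sde}
\dd X_t=b(t,X_t)\,\dd t+\sqrt{2a(t,X_t)}\,\dd W_t .
\end{equation}
\end{defi}

\begin{reminder}[Superposition principle]\label{rem:superposition}
Every solution has a representation. This is \cite[Theorem 2.5]{Tr}, which extends results of Ambrosio \cite{Am} and Figalli \cite{Fi}.
\end{reminder}

Representations are in general neither unique nor Markov. To be called a diffusion, one of them should have the following property.

\begin{defi}\label{def:strong}
A probability measure $P$ on $\CC$ is \emph{strongly Markov} if there is a Borel family $(\Pi_{t,x})_{(t,x)\in[0,1]\times\R}$ of probability measures on $\CC$ such that, for every $(\F_t)$-stopping time $\tau$ with values in $[0,1]$,
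\[
\law\bigl((X_{\tau\vee t})_{t\in[0,1]}\,\big|\,\F_\tau\bigr)=\Pi_{\tau,X_\tau}\qquad P\text{-almost surely.}
\]
\end{defi}

\begin{problem}\label{problem}
Given a solution $\mu$:
\begin{itemize}
\item[\bf(a)] is there a strongly Markov representation of $\mu$?
\item[\bf(b)] can one be singled out by an intrinsic property?
\end{itemize}
\end{problem}

The answer uses two notions of order, both central in \cite{BJ1}.

\begin{defi}\label{def:monotone}
A coupling $Q=\law(U,V)$ of two probability measures on $\R$ is \emph{monotone} if $x\mapsto\law(V|\,U=x)$ and $y\mapsto\law(U|\,V=y)$ have versions that are increasing for the stochastic order. In the vocabulary of \cite{BJ1}, $Q$ and its transpose have increasing kernel.

For two couplings with the same marginals, the \emph{lower orthant order} $Q\lo Q'$ means that $Q$ gives at least as much mass as $Q'$ to every set $\op]-\infty,x]\times\op]-\infty,y]$. Thus the greater coupling is the less correlated one.

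A measure $P$ on $\CC$ is \emph{monotone} if all the $P^{s,t}$ are, and $P\lo P'$ means that $P^{s,t}\lo P'^{\,s,t}$ for all $s<t$.
\end{defi}

\begin{mainthm}\label{thm:a}
Let $\mu$ be a solution of the Fokker--Planck equation with coefficients $(a,b)$.\smallskip

{\bf(a)} There is a unique representation $\D$ of $\mu$ such that:
\begin{itemize}
\item[\bf(i)] $\D$ is Markov,
\item[\bf(ii)] $\D$ is monotone,
\item[\bf(iii)] $P\lo\D$ for every representation $P$ of $\mu$ satisfying {\rm(i)} and {\rm(ii)}.
\end{itemize}

{\bf(b)} The measure $\D$ is strongly Markov, and so is its time reversal. Every strongly Markov representation satisfies {\rm(i)} and {\rm(ii)}. Hence $\D$ is also the greatest strongly Markov representation of $\mu$.\smallskip

{\bf(c)} If $\mu$ is also a solution for coefficients $(a',b')$ with $a\leq a'$, the corresponding measure $\D'$ satisfies $\D\lo\D'$.
\end{mainthm}

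We call $\D$ the \emph{canonical diffusion} attached to $\mu$ and $(a,b)$.

\begin{rem}\label{rem:sharp}
{\bf(a)} Definition \ref{def:strong} uses the canonical filtration, as do Krylov's selection theorem and \cite{SV}. It covers, for instance, the entrance times in closed sets. One cannot replace $\F_\tau$ by $\F_{\tau+}$ in Theorem \ref{thm:a}: the only representation of $\mu_t=\frac12(\delta_{-t}+\delta_t)$ violates Blumenthal's law.

{\bf(b)} Some condition like (iii) is needed for uniqueness. Strongly Markov representations may be non-unique when $a=0$ (Theorem \ref{thm:c}) and when $a=1$ (Example \ref{ex:additive}).

{\bf(c)} The change of variable $x\mapsto\operatorname{arsinh}x$ shows that Theorem \ref{thm:a} still holds if $a+|b|$ is replaced by $a/(1+x^2)+|b|/(1+|x|)$ in \eqref{eq:integrable}.
\end{rem}

The canonical diffusion can be computed from any representation, Markov or not.

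\begin{notation}
Let $\pj^M_t$ be the nearest point projection of $L^2(\mu_t)$ onto the closed convex set of its elements that have an $M$-Lipschitz version. We write $P^{s,t}f(x)=\E_P[f(X_t)|\,X_s=x]$. Given a partition $R=\{s=r_0<\dots<r_N=t\}$ of $[s,t]$, of mesh $|R|$, and a bounded Lipschitz function $f$, consider the backward scheme
\begin{equation}\label{eq:scheme}
u_N=f,\qquad u_k=\pj^M_{r_k}\bigl(P^{r_k,r_{k+1}}u_{k+1}\bigr)\quad(0\leq k<N).
\end{equation}
\end{notation}

\begin{mainthm}\label{thm:b}
For every representation $P$ of $\mu$, all $s<t$ and every bounded Lipschitz function $f$, the scheme \eqref{eq:scheme} satisfies
\[
\lim_{M\to\infty}\ \limsup_{|R|\to0}\ \bigl\|u_0-\D^{s,t}f\bigr\|_{L^2(\mu_s)}=0 .
\]
\end{mainthm}

Without the projections, \eqref{eq:scheme} is the ``Markovinification'' of $P$ studied in \cite{BJ1}. Its limits depend on $P$, and for general processes also on the partitions \cite{Ley}. With the projections it becomes a catching-up scheme in the sense of Moreau \cite{Mo}, and its limit depends on neither.

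\subsection{Relations to the theorems of Gy\"ongy, Kellerer and Lowther}\label{ss:relations}

The marginals of an It\^o process solve a Fokker--Planck equation, by It\^o's formula. So Theorem \ref{thm:a} has the following consequence.

\begin{cor}\label{cor:gyongy}
Let $\xi_t=\xi_0+\int_0^t\beta_r\,\dd r+\int_0^t\gamma_r\cdot\dd W_r$ be a real It\^o process with $\E\int_0^1(|\beta_r|+|\gamma_r|^2)\,\dd r<\infty$. Choose Borel functions with $b(t,\xi_t)=\E[\beta_t|\,\xi_t]$ and $2a(t,\xi_t)=\E[|\gamma_t|^2|\,\xi_t]$ for almost every $t$. Then \eqref{eq:sde} has a strongly Markov weak solution $X$ with $\law(X_t)=\law(\xi_t)$ for all $t$.
\end{cor}

The existence of a weak solution with these marginals is due to Gy\"ongy \cite{Gy} in the bounded elliptic case and to Brunick and Shreve \cite{BS} in general. The latter point out that their construction does not give the Markov property.

Theorem \ref{thm:b} yields a uniqueness statement with no condition on $a$.

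\begin{cor}\label{cor:unique}
Assume that $b(t,y)-b(t,x)\leq K(y-x)$ for some $K\geq0$, all $t$ and all $x<y$. Then every solution has exactly one strongly Markov representation.
\end{cor}

\noindent{\bf Earlier work on Problem \ref{problem}.} For martingales on $\R$ the picture is complete. Kellerer \cite{Ke} built Markov martingales with given marginals by means of Lipschitz kernels, and Lowther \cite{Lo1,Lo3} proved that a continuous strongly Markov martingale is determined by its marginals. The ordinary Markov property does not suffice for this \cite{BLPS}. Lowther \cite{Lo2} also showed that the strong Markov property passes to the limit under the one-sided Lipschitz condition of Corollary \ref{cor:unique}. For a general drift the kernels have no modulus of continuity, and limits of strongly Markov processes need not be strongly Markov, see \cite{Ku}.

In any dimension, Krylov's method \cite{Kr}, \cite[Chapter 12]{SV} selects strongly Markov solutions when the coefficients are bounded and continuous, but it does not allow one to prescribe the marginals. The strong Markov property of superposition solutions was left open in \cite[Remark 2.10]{Tr}. Beznea, C\^{\i}mpean and R\"ockner \cite{BCR} recently obtained it, and even a right process, under a uniqueness hypothesis for the Fokker--Planck equation and regularity conditions on the densities. Pammer, Robinson and Schachermayer \cite{PRS} obtained it for martingales after a Gaussian regularization of the marginals. Markov mimics are studied by entropy methods in \cite{ABG}.

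Theorem \ref{thm:a} is restricted to the line, but there it assumes no more than the superposition principle does. To our knowledge the existence of a strongly Markov representation is new in this generality, even for $a=0$.

\subsection{Application to the continuity equation and the Markov-quantile process}\label{ss:continuity}

Let $\mu$ be a curve of finite energy in the Wasserstein space $\mathcal P_2(\R)$. It is a solution for $a=0$ and a velocity field $b$, which is unique $\mu$-almost everywhere. Its representations are the minimizers of the Benamou--Brenier action with marginals $\mu$.

\begin{reminder}[{\cite[Theorems A and D, \S5]{BJ1}}]\label{rem:mq}
The \emph{Markov-quantile process} $\mq$ is the unique Markov measure with marginals $\mu$ whose couplings are limits of products of quantile couplings. It is monotone, it is the least Markov measure with increasing kernels for $\lo$, and it equals the quantile process $\qu$ if the latter is Markov. For curves of finite energy, $\qu$ and $\mq$ are representations of $\mu$.
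\end{reminder}

Boubel and Juillet ask whether $\mq$ is strongly Markov and whether this characterizes it among the minimizers \cite[\S6.5.5]{BJ1}. They raise the second question again in \cite{BJ2}.

\begin{mainthm}\label{thm:c}
Every curve of finite energy in $\mathcal P_2(\R)$ has a strongly Markov representation, and each such representation $P$ satisfies $\mq\lo P\lo\D$. Moreover, there are Lipschitz curves with bounded support for which:\smallskip

{\bf(a)} $\mq$ is not strongly Markov,\smallskip

\noindent and others for which:\smallskip

{\bf(b)} $\mq$ is strongly Markov, but $\mq\neq\D$.
\end{mainthm}

So $\mq$ and $\D$ are the least and the greatest element of one ordered set, and the strong Markov property is guaranteed only for the greatest.

\subsection{A first insight into the proofs}\label{ss:insight}

Where two streams of particles meet, a Markov process has to reshuffle them. The process $\mq$ does so at the atoms of the $\mu_t$, that is, at the meetings that have positive probability at a fixed time. The strong Markov property also requires reshuffling at random times. Those meetings cannot be listed in advance, since each passage to the limit may create new ones: paths that only came close may now touch.

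We therefore do not try to locate them. We add a small amount of mixing wherever the transition functions are steep, which is what the projections in \eqref{eq:scheme} do. As $M\to\infty$ this leaves no trace in the equation. For a monotone process, however, it can only move the couplings upwards for $\lo$. On a maximal representation it thus has no effect in the limit, so the transition functions of such a representation are limits of Lipschitz ones (Proposition \ref{pro:stable}). Both the uniqueness of the maximal representation and its strong Markov property follow from this.

\subsection{Organization and conventions}

In \S\ref{sec:tools} we collect tools on couplings. In \S\ref{sec:construction} we build $\D$ and prove Theorem \ref{thm:a}(a) and (c), Theorem \ref{thm:b} and Corollary \ref{cor:unique}. In \S\ref{sec:strong} we prove Theorem \ref{thm:a}(b). In \S\ref{sec:examples} we prove Theorem \ref{thm:c} and list open questions.

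``Increasing'' and ``decreasing'' are meant in the wide sense. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to the $L^2$ space of the measure given by the context. When a partition $\{r_0<\dots<r_N\}$ is fixed, $P_k$ stands for $P^{r_k,r_{k+1}}$. The letter $C$, possibly with indices, denotes constants.

\section{Auxiliary results on couplings}\label{sec:tools}

\subsection{Monotone couplings}

We identify a coupling $Q=\law(U,V)$ of $\nu$ and $\nu'$ with the operator $Qf(x)=\E[f(V)|\,U=x]$. It preserves integrals and is a contraction from $L^p(\nu')$ to $L^p(\nu)$ for $1\leq p\leq\infty$. Its adjoint $Q^*$ is $\law(V,U)$, and the product of operators is the usual composition of transport plans.

In these terms, $Q$ is monotone if and only if $Q$ and $Q^*$ map bounded increasing functions to increasing functions. The relation $Q\lo Q'$ reads
\[
\la g,Qf\ra\geq\la g,Q'f\ra\quad\text{for all bounded increasing $f$ and $g$,}
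\]
and it suffices to check it for Lipschitz $f$ and $g$. The next lemma is essentially contained in \cite[\S3]{BJ1}.

\begin{lem}\label{lem:monotone}
{\bf(a)} The monotone couplings of two given measures form a weakly compact set. On this set, $Q_n\to Q$ implies $\|Q_nf-Qf\|\to0$ for every $f\in L^2$.

{\bf(b)} A product of monotone couplings with given marginals is monotone. It is jointly continuous in its factors, and increasing in each of them for $\lo$.

{\bf(c)} Every coupling $B$ of a measure with itself satisfies $\id\lo B$.
\end{lem}

\begin{proof}
The couplings of two given measures form a compact set, on which weak convergence is weak convergence of operators. By Helly's theorem the increasing functions $\R\to[0,1]$ form a norm compact subset of $L^2$, and they span a dense subspace. This gives (a), and the continuity in (b) follows. The rest of (b) comes from $\la g,QQ'f\ra=\la Q^*g,Q'f\ra$. For (c), note that $B(\op]-\infty,x]\times\op]-\infty,y])$ is at most the mass of $\op]-\infty,x\wedge y]$.
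\end{proof}

Let $P$ be a probability measure on $\CC$ and let $(X,X')$ have law $P\otimes P$. We say that $P$ has the \emph{exchange property} if, for every $s$, exchanging the two paths after their first meeting in $[s,1]$ does not change the law of the pair. The following argument goes back to Karlin and McGregor \cite{KM}.

\begin{lem}\label{lem:exchange}
A strongly Markov measure has the exchange property. A measure with the exchange property is monotone.
\end{lem}

\begin{proof}
Let $\tau$ be the first meeting time in $[s,1]$, with $\tau=1$ if there is none. When one path is frozen, $\tau$ is a stopping time of the other. Applying Definition \ref{def:strong} to each path in turn, we see that, given $\tau$ and the two stopped paths, the two futures have law $\Pi_{\tau,X_\tau}\otimes\Pi_{\tau,X'_\tau}$. This law is symmetric when $\tau<1$, whence the first claim.

Now take $t>s$ and intervals $I<I'$ and $J<J'$. If $(X_s,X_t)\in I\times J'$ and $(X'_s,X'_t)\in I'\times J$, the paths meet in $[s,t]$. The exchange property gives
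\[
P^{s,t}(I\times J')\,P^{s,t}(I'\times J)\leq P^{s,t}(I\times J)\,P^{s,t}(I'\times J').
\]
With $J=\op]-\infty,y]$ and $J'=\R\setminus J$, this says that $P(X_t>y|\,X_s\in I)\leq P(X_t>y|\,X_s\in I')$. Letting $I$ and $I'$ run through finer and finer partitions of $\R$, we find by martingale convergence that $P^{s,t}\one_{J'}$ is increasing. The displayed inequality is symmetric in the two coordinates, so the same holds for the adjoint.
\end{proof}

\subsection{The projection onto Lipschitz functions as a coupling}

The projection in \eqref{eq:scheme} is not linear. We show that on each given function it acts as a monotone coupling, which hardly moves Lipschitz functions when $M$ is large.

\begin{lem}\label{lem:projection}
Let $\nu$ be a probability measure on $\R$, $f$ a bounded Borel function and $M>0$. Let $\bar f$ be the projection of $f$ in $L^2(\nu)$ onto the $M$-Lipschitz functions. There is a monotone coupling $B=B^*$ of $\nu$ with itself such that $Bf=\bar f$ and, for every $\rho\in L^2(\nu)$ and every bounded Lipschitz $\varphi$,
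\begin{equation}\label{eq:cost}
|\la(\id-B)\rho,\varphi\ra|\leq\frac{\Lip(\varphi)}{M}\,\bigl(\|\rho\|^2-\|B\rho\|^2\bigr)^{1/2}\bigl(\|f\|^2-\|\bar f\|^2\bigr)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
It is enough to find a monotone coupling $B=B^*$ with $Bf=\bar f$, with $0\leq B\leq\id$ in the sense of quadratic forms, and with
\begin{equation}\label{eq:form}
\la(\id-B)\varphi,\varphi\ra\leq M^{-2}\Lip(\varphi)^2\bigl(\|f\|^2-\|\bar f\|^2\bigr).
\end{equation}
Indeed $\id-B\leq\id-B^2$, so \eqref{eq:cost} then follows from the Cauchy--Schwarz inequality for the form $\id-B$.

Suppose first that $\nu$ has finite support $x_1<\dots<x_n$. Then $\bar f$ minimizes $\|h-f\|^2$ under the constraints $(h(x_{i+1})-h(x_i))^2\leq M^2(x_{i+1}-x_i)^2$. By the Kuhn--Tucker theorem there are multipliers $w_i\geq0$, vanishing where the constraint is not saturated, such that $f-\bar f=A\bar f$. Here $A$ is the self-adjoint operator given by
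\[
\la Ah,h\ra=\sum_iw_i\,(h(x_{i+1})-h(x_i))^2 .
\]
Thus $-A$ generates a birth and death chain, reversible for $\nu$. For small $\eps>0$ the Markov matrix $\id-\eps A$ preserves increasing functions, hence so does $e^{-rA}$. Therefore $B=(\id+A)^{-1}=\int_0^\infty e^{-r}e^{-rA}\,\dd r$ is a monotone self-adjoint coupling, with $Bf=\bar f$ and $0\leq B\leq\id$. Since $\id-B\leq A$,
\[
\la(\id-B)\varphi,\varphi\ra\leq\Lip(\varphi)^2\sum_iw_i(x_{i+1}-x_i)^2=\frac{\Lip(\varphi)^2}{M^2}\la A\bar f,\bar f\ra .
\]
Finally $\la A\bar f,\bar f\ra=\la f-\bar f,\bar f\ra\leq\frac12(\|f\|^2-\|\bar f\|^2)$, which gives \eqref{eq:form}.

In general, take nested finite partitions of $\R$ into intervals, and maps $\theta_n$ sending each interval to one of its points, such that $\theta_n(x)\to x$ for all $x$. Let $E_n$ be the conditional expectation given $\theta_n$. Its range is identified with $L^2((\theta_n)_\#\nu)$. Apply the finite case to $E_nf$ and compose the resulting operator with $E_n$. We get monotone self-adjoint couplings $B_n$ with $0\leq B_n\leq\id$, and $B_nf=h_n\circ\theta_n$ for uniformly bounded $M$-Lipschitz functions $h_n$.

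Along a subsequence, $B_n\to B$ as in Lemma \ref{lem:monotone}(a) and $h_n\to h$ locally uniformly, so that $Bf=h$. For every bounded $M$-Lipschitz function $\psi$ we have $\la f-B_nf,\psi\circ\theta_n-B_nf\ra\leq0$, hence $\la f-h,\psi-h\ra\leq0$. By truncation this extends to unbounded $\psi\in L^2(\nu)$, so $h=\bar f$. Inequality \eqref{eq:form}, written for $B_n$ and $\varphi\circ\theta_n$, passes to the limit as well.
\end{proof}

In particular, if $f$ is increasing with values in $[0,1]$, so is $\bar f$. We then always take the version of $\bar f$ that is increasing, $[0,1]$-valued and $M$-Lipschitz on the whole of $\R$, obtained by interpolation from the support of $\nu$.

\subsection{Short time couplings tested against Lipschitz functions}

Let $\HH$ be the set of $1$-Lipschitz functions $\R\to[-1,1]$ and $\HH^\uparrow$ the subset of the increasing ones. Against these functions, the short time couplings of a representation depend only on $\mu$ and $a$. The identity used in the proof is a discrete relative of Lowther's generalized backward equation \cite{Lo1}.

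\begin{lem}\label{lem:short}
Let $P$ and $P'$ be representations of the same curve $\mu$, for coefficients $(a,b)$ and $(a',b')$. Let $R$ range over the partitions of an interval $[s,t]$.

{\bf(a)} If $a=a'$, then $\sum_k\sup_{f,g\in\HH}|\la g,(P'_k-P_k)f\ra|\to0$ as $|R|\to0$.

{\bf(b)} If $a\leq a'$, then $\sum_k\sup_{f,g\in\HH^\uparrow}\la g,(P'_k-P_k)f\ra\to0$ as $|R|\to0$.
\end{lem}

\begin{proof}
For $f,g\in\HH$ we have
\[
g(x)f(y)=g(x)f(x)+\int_x^ygf'\,\dd z-\Xi(x,y),\qquad \Xi(x,y)=\int_x^y(g(z)-g(x))f'(z)\,\dd z .
\]
Take $(x,y)=(X_{r_k},X_{r_{k+1}})$ and integrate with respect to $P$. The increments of $X$ are integrable, so by Fubini's theorem the second term gives $\int gf'\,(F_{r_k}-F_{r_{k+1}})\,\dd z$, where $F_r$ is the distribution function of $\mu_r$. Thus the first two terms have the same expectation under $P$ and $P'$, and only $\Xi$ matters.

Realize $P$ as a weak solution of \eqref{eq:sde}. Put $\sigma=\sqrt{2a}$ and let $c\geq0$ be bounded and continuous on $[0,1]\times\R$. Write $X_{r_{k+1}}-X_{r_k}=G_k+J_k+A_k$, with $G_k=c(r_k,X_{r_k})(W_{r_{k+1}}-W_{r_k})$ and
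\[
J_k=\int_{r_k}^{r_{k+1}}\bigl(\sigma(r,X_r)-c(r_k,X_{r_k})\bigr)\dd W_r,\qquad A_k=\int_{r_k}^{r_{k+1}}b(r,X_r)\,\dd r .
\]
Since $|\partial_y\Xi(x,y)|\leq\min(2,|y-x|)$, we have, whatever $f$ and $g$,
\begin{multline*}
|\Xi(X_{r_k},X_{r_{k+1}})-\Xi(X_{r_k},X_{r_k}+G_k)|\\
\leq|J_k|(|G_k|+|J_k|)+|A_k|\min(2,|G_k+J_k|+|A_k|).
\end{multline*}
Sum over $k$, take expectations and let $|R|\to0$. The last term disappears by dominated convergence, because $\sum_k|A_k|\leq\int_0^1|b(r,X_r)|\,\dd r$ and $\max_k(|G_k+J_k|+|A_k|)\to0$. Moreover $\sum_k\E G_k^2\to\|c\|^2$ and $\sum_k\E J_k^2\to\|\sigma-c\|^2$, with norms in $L^2(\one_{[s,t]}(r)\,\dd\mu_r\,\dd r)$. So the upper limit of the total error is at most $\|\sigma-c\|(\|c\|+\|\sigma-c\|)$, which is arbitrarily small for a suitable $c$.

The number $\E\,\Xi(X_{r_k},X_{r_k}+G_k)$ depends on $P$ only through $\mu_{r_k}$. Using the same $c$ for $P$ and $P'$ gives (a). For (b), approximate $\sqrt{2a}$ and $\sqrt{2a'}$ by functions $c\leq c'$, and note that $\lambda\mapsto\Xi(x,x+\lambda z)$ is increasing on $[0,\infty\clo[$ when $f$ and $g$ are increasing.
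\end{proof}

\section{Construction and characterization of the canonical diffusion}\label{sec:construction}

A solution $\mu$, with coefficients $(a,b)$, is now fixed.

\subsection{Systems of couplings}

\begin{defi}
A \emph{system} is a family $T=(T^{s,t})_{0\leq s\leq t\leq1}$, Borel in $t$, where $T^{s,t}$ is a monotone coupling of $\mu_s$ and $\mu_t$. It is \emph{consistent} if $T^{r,s}T^{s,t}=T^{r,t}$ for $r\leq s\leq t$. Its \emph{defect} at $\varphi\in C_c^\infty(\R)$ is
\[
\delta_\varphi(T)=\sup_{s\leq t}\ \sup_{|g|\leq1}\ \Bigl|\la g,T^{s,t}\varphi-\varphi\ra-\int_s^t\la g,T^{s,r}L_r\varphi\ra\,\dd r\Bigr| .
\]
We denote by $\Sy$ the set of consistent systems all of whose defects vanish. Convergence of systems means convergence for each pair $(s,t)$.
\end{defi}

\begin{lem}\label{lem:closed}
Let $(T_i)$ be a net of systems such that $\delta_\varphi(T_i)\to0$ for every $\varphi$. It has cluster points, and each of them is a system with zero defects. If the $T_i$ are consistent, the cluster points belong to $\Sy$. In particular $\Sy$ is compact.
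\end{lem}

\begin{proof}
By Lemma \ref{lem:monotone} and Tychonoff's theorem, cluster points exist, consist of monotone couplings and inherit consistency. Assume that $T_i\to T$, and fix $s$ and $g$ with $|g|\leq1$. For $\varphi\in C_c^\infty(\R)$, the functions $h_i(t)=\la g,T_i^{s,t}\varphi\ra$ satisfy
\[
|h_i(t')-h_i(t)|\leq C_\varphi\int_t^{t'}\kappa(r)\,\dd r+2\delta_\varphi(T_i).
\]
Hence they converge uniformly and their limit is continuous. So $T$ is Borel in $t$, and
\[
\int_s^t\la g,T_i^{s,r}\psi(r,\cdot)\ra\,\dd r\longrightarrow\int_s^t\la g,T^{s,r}\psi(r,\cdot)\ra\,\dd r
\]
when $\psi$ is a finite sum of products $\chi(r)\varphi(x)$ with $\chi$ continuous. All these integrals are bounded by the norm of $\psi$ in $L^1(\dd\mu_r\,\dd r)$. By density the convergence holds for $\psi(r,\cdot)=L_r\varphi$, so $\delta_\varphi(T)=0$.
\end{proof}

\begin{lem}\label{lem:paths}
The map $P\mapsto(P^{s,t})_{s\leq t}$ is a bijection from the set of monotone Markov representations of $\mu$ onto $\Sy$.
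\end{lem}

\begin{proof}
Only surjectivity needs a proof. Given $T\in\Sy$, Kolmogorov's theorem provides a Markov process $X$ with couplings $T^{s,t}$. By \eqref{eq:integrable} and a cut-off, the identity $\delta_\varphi(T)=0$ extends to smooth $\varphi$ such that $\varphi$, $\varphi'$ and $\varphi''$ are bounded. Put $V=\arctan X$. Using $\varphi=\arctan$ and its square, we get $\E(V_t-V_s)^2\leq C\int_s^t\kappa$. So $X$ is continuous in probability, and we may take it progressively measurable. Then $\varphi(X_t)-\int_0^tL_r\varphi(X_r)\,\dd r$ is a martingale for all these $\varphi$. In particular $V$ has a c\`adl\`ag modification.

As $(V_t-V_s)^4$ is a polynomial in $V_t$ with coefficients known at time $s$, the martingale property gives
\[
\E(V_t-V_s)^4\leq C\,\E\int_s^t(V_r-V_s)^2\,(a+|b|)(r,X_r)\,\dd r .
\]
The sum of these bounds over a partition tends to $0$ with the mesh, by dominated convergence. By Fatou's lemma $V$ has no jumps.

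It remains to see that $V$ does not reach $\pm\pi/2$. Take $\varphi(x)=\chi(x/n)$, where $\chi:\R\to[0,1]$ is smooth, null on $[-1,1]$ and equal to $1$ outside $[-2,2]$. Optional stopping along finite sets of times gives
\[
\P\Bigl(\sup_{t\in\Q\cap[0,1]}|X_t|>2n\Bigr)\leq\mu_0(\{|x|>n\})+\frac Cn\int_0^1\kappa(r)\,\dd r ,
\]
which tends to $0$. So $X$ has a continuous modification, whose law is a representation.
\end{proof}

From now on we identify the elements of $\Sy$ with measures on $\CC$.

\begin{pro}\label{pro:nonempty}
The set $\Sy$ is not empty, and it has a maximal element for $\lo$.
\end{pro}

\begin{proof}
\emph{Step 1: a regularized equation.} Let $\Lambda_t$ be the law of $(\xi,\xi+\eps\zeta)$, where $\xi$ has law $\mu_t$ and $\zeta$ is an independent standard Gaussian variable. Let $\mu_t^\eps$ be its second marginal. The coupling $\Lambda_t$ is monotone. Indeed it acts by convolution, and the derivative of $\Lambda_t^*f$ at $z$ is $\eps^{-2}$ times the covariance of $f(\xi)$ and $\xi$ given $\xi+\eps\zeta=z$.

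Put $a^\eps(t,\cdot)=\Lambda_t^*a(t,\cdot)$ and $b^\eps(t,\cdot)=\Lambda_t^*b(t,\cdot)$ if $\kappa(t)<\infty$, and $0$ otherwise. The curve $\mu^\eps$ is a solution for these coefficients, and we call $L^\eps$ their operator. By Reminder \ref{rem:superposition} it has a representation $P_\eps$.

The densities of the $\mu^\eps_t$ are locally bounded below, uniformly in $t$. So on $[-n,n]$ the functions $a^\eps(t,\cdot)$ and $b^\eps(t,\cdot)$ are Lipschitz with constant $C_{n,\eps}\kappa(t)$. After the time change $t\mapsto\int_0^t(1+\kappa)$, the drift is locally Lipschitz and the diffusion coefficient locally $\frac12$-H\"older, uniformly in time. By the theorems of Yamada and Watanabe \cite{YW}, pathwise uniqueness holds for this equation, and therefore uniqueness in law holds for the system of two copies of it driven by independent Brownian motions. Exchanging the two paths and the two Brownian increments after a meeting time produces another solution of this system. So $P_\eps$ has the exchange property, and it is monotone by Lemma \ref{lem:exchange}.\smallskip

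\emph{Step 2: a system with zero defects.} Define the system $T_\eps^{s,t}=\Lambda_sP_\eps^{s,t}\Lambda_t^*$. For $\varphi\in C_c^\infty(\R)$ we have $|\Lambda_s\varphi-\varphi|\leq C_\varphi\eps$ and
\[
\|\Lambda_t^*\varphi-\varphi\|_{L^1(\mu_t^\eps)}\leq C_\varphi\eps,\qquad\|\Lambda_r^*L_r\varphi-L_r^\eps\varphi\|_{L^1(\mu_r^\eps)}\leq C_\varphi\eps\,\kappa(r).
\]
Since $P_\eps$ solves the martingale problem for $L^\eps$, it follows that $\delta_\varphi(T_\eps)\to0$ as $\eps\to0$. Lemma \ref{lem:closed} gives a system $T$ with zero defects.\smallskip

\emph{Step 3: consistency.} For a finite set $R\subset[0,1]$, put $T_R^{s,t}=T^{s,r_1}T^{r_1,r_2}\cdots T^{r_j,t}$, where $r_1<\dots<r_j$ are the points of $R\cap\op]s,t\clo[$. Adding the identities that express $\delta_\varphi(T)=0$ on the successive intervals, we get $\delta_\varphi(T_R)=0$. Moreover $T_R^{r,s}T_R^{s,t}=T_R^{r,t}$ whenever $s\in R$. So any cluster point of the net $(T_R)$, directed by inclusion, belongs to $\Sy$.

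Finally $\Sy$ is compact and $\lo$ is a closed order, so every chain has an upper bound. Zorn's lemma gives a maximal element.
\end{proof}

\subsection{Maximal systems are stable}

The next proposition is the only place where maximality is used.

\begin{pro}\label{pro:stable}
Let $T$ be maximal in $\Sy$ and $f$ be bounded and Lipschitz. Take $M_n\to\infty$ and arbitrary partitions $R_n$ of an interval $[s,t]$. Let $(u^n_k)_k$ be the scheme \eqref{eq:scheme} for $P=T$, $M=M_n$ and $R=R_n$. Then, for every $r\in[s,t]$,
\[
T^{r,r_k}u_k^n\longrightarrow T^{r,t}f\quad\text{in }L^2(\mu_r),
\]
where $r_k$ is the first point of $R_n$ in $[r,t]$. In particular $u_0^n\to T^{s,t}f$.
\end{pro}

\begin{proof}
Fix $n$ and omit it from the notation. By Lemma \ref{lem:projection}, $u_k=B_kT_ku_{k+1}$ for a monotone self-adjoint coupling $B_k$ of $\mu_{r_k}$ with itself. For $0\leq p\leq q\leq1$, let $r_i<\dots<r_j$ be the points of $R\setminus\{t\}$ that lie in $[p,q\clo[$, and set
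\[
\widetilde T^{p,q}=T^{p,r_i}B_i\,T^{r_i,r_{i+1}}B_{i+1}\cdots B_j\,T^{r_j,q},
\]
or $\widetilde T^{p,q}=T^{p,q}$ if there is no such point. This is a consistent system. By Lemma \ref{lem:monotone}(b) and (c) we have $T\lo\widetilde T$. Besides, $\widetilde T^{r,t}f=T^{r,r_k}u_k$, with $k$ as in the statement.

To estimate its defects, take $|g|\leq1$ and put $\rho_k=(\widetilde T^{p,r_k})^*g$. Since $T$ has zero defects, only the inserted factors contribute:
\[
\la g,\widetilde T^{p,q}\varphi-\varphi\ra-\int_p^q\la g,\widetilde T^{p,r}L_r\varphi\ra\,\dd r=\sum_{k=i}^j\la(B_k-\id)\rho_k,\varphi\ra .
\]
By \eqref{eq:cost} and the Cauchy--Schwarz inequality, the modulus of this sum is at most
\[
\frac{\Lip(\varphi)}M\Bigl(\sum_k\|\rho_k\|^2-\|B_k\rho_k\|^2\Bigr)^{1/2}\Bigl(\sum_k\|T_ku_{k+1}\|^2-\|u_k\|^2\Bigr)^{1/2}.
\]
As $\|\rho_{k+1}\|\leq\|B_k\rho_k\|$ and $\|T_ku_{k+1}\|\leq\|u_{k+1}\|$, both sums are bounded by telescoping ones. Hence $\delta_\varphi(\widetilde T)\leq\Lip(\varphi)\|f\|/M$.

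Let $n\to\infty$. By Lemma \ref{lem:closed}, every cluster point of the systems $\widetilde T$ lies in $\Sy$. It is above $T$ for $\lo$, so it equals $T$. Thus these systems converge to $T$, and Lemma \ref{lem:monotone}(a) concludes.
\end{proof}

\begin{rem}\label{rem:reversed}
The same statement holds with time reversed, that is, for the scheme $u_0=f$, $u_{k+1}=\pj^M_{r_{k+1}}(T_k^*u_k)$ and the adjoint couplings. Indeed the $B_k$ are self-adjoint. One inserts them at the points of $R\setminus\{s\}$ in $\op]p,q]$, and the estimate of the defects is unchanged.
\end{rem}

\subsection{A maximal system is the greatest one; proof of Theorem \ref{thm:a}(a) and (c)}

\begin{pro}\label{pro:greatest}
Assume that $\mu$ is also a solution for coefficients $(a',b')$ with $a\leq a'$, and let $\Sy'$ be the corresponding set. If $S\in\Sy$ and $T$ is maximal in $\Sy'$, then $S\lo T$.
\end{pro}

\begin{proof}
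Fix $s<t$ and increasing Lipschitz functions $f,g:\R\to[0,1]$. Take a partition $R$ of $[s,t]$ and $M\geq\max(1,\Lip f,\Lip g)$. We run the scheme backwards for $T$ with constant $M$, and forwards for $S$ with the larger constant $M^2$:
\begin{align*}
u_N&=f,&u_k&=\pj_{r_k}^M(T_ku_{k+1})=B_kT_ku_{k+1},\\
\rho_0&=g,&\rho_{k+1}&=\pj_{r_{k+1}}^{M^2}(S_k^*\rho_k)=B'_{k+1}S_k^*\rho_k .
\end{align*}
The couplings $B_k$ and $B'_k$ come from Lemma \ref{lem:projection}. All these functions are increasing with values in $[0,1]$. We have
\begin{multline*}
\la\rho_{k+1},u_{k+1}\ra-\la\rho_k,u_k\ra=\la(B'_{k+1}-\id)S_k^*\rho_k,u_{k+1}\ra\\
+\la\rho_k,(S_k-T_k)u_{k+1}\ra+\la\rho_k,(\id-B_k)T_ku_{k+1}\ra .
\end{multline*}
By \eqref{eq:cost} and since $\Lip(u_{k+1})\leq M$, the first term is at least $-M^{-1}(\|\rho_k\|^2-\|\rho_{k+1}\|^2)$. By Lemma \ref{lem:short}(b), the sum over $k$ of the second terms is at least $-M^3\eps(R)$, where $\eps(R)$ does not depend on $M$ and tends to $0$ with $|R|$. The third term is nonnegative by Lemma \ref{lem:monotone}(c). Therefore
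\[
\la\rho_N,f\ra\geq\la g,u_0\ra-M^{-1}-M^3\eps(R).
\]
On the other hand, by Lemma \ref{lem:monotone}(b) and (c),
\[
\la\rho_N,f\ra=\la g,S_0B'_1S_1B'_2\cdots S_{N-1}B'_Nf\ra\leq\la g,S^{s,t}f\ra .
\]
Take $M=n$ and partitions $R_n$ with $\eps(R_n)\leq n^{-4}$. By Proposition \ref{pro:stable}, $u_0$ tends to $T^{s,t}f$. We obtain $\la g,S^{s,t}f\ra\geq\la g,T^{s,t}f\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}{\rm(a)} and {\rm(c)}]
Let $\D$ be a maximal element of $\Sy$, given by Proposition \ref{pro:nonempty}. It satisfies (i) and (ii) by Lemma \ref{lem:paths}, and (iii) by Proposition \ref{pro:greatest} with $(a',b')=(a,b)$. Two measures satisfying (i)--(iii) have the same couplings and are Markov, so they are equal. The general case of Proposition \ref{pro:greatest} gives (c).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:b} and Corollary \ref{cor:unique}}

\begin{proof}[Proof of Theorem \ref{thm:b}]
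We may assume that $f\in\HH$ and $M\geq1$. Let $(u_k)$ and $(\tilde u_k)$ be the schemes for $P$ and for $\D$, and put $e_k=u_k-\tilde u_k$. By Lemma \ref{lem:projection}, $u_k$ and $\tilde u_k$ are bounded by $1$, so they belong to $M\HH$. A projection $\pj$ onto a closed convex set satisfies $\|\pj h-\pj h'\|^2\leq\la\pj h-\pj h',h-h'\ra$. Hence
\[
\|e_k\|^2\leq\la e_k,P_ke_{k+1}\ra+\la e_k,(P_k-\D_k)\tilde u_{k+1}\ra .
\]
The first term is at most $\frac12\|e_k\|^2+\frac12\|e_{k+1}\|^2$. Summing over $k$ and using $e_N=0$, we get
\[
\|e_0\|^2\leq4M^2\sum_k\sup_{g,h\in\HH}|\la g,(P_k-\D_k)h\ra| .
\]
For fixed $M$ this tends to $0$ with $|R|$, by Lemma \ref{lem:short}(a). Finally Proposition \ref{pro:stable}, in which the partitions are arbitrary, shows that $\sup_R\|\tilde u_0-\D^{s,t}f\|\to0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Existence is part of Theorem \ref{thm:a}(b), proved in \S\ref{sec:strong}. Let $P$ be a strongly Markov representation. It is monotone by Lemma \ref{lem:exchange}. We check, as in \cite{Lo2}, that its kernels are Lipschitz.

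Fix $s$ and write $\E_x$ for the expectation given $X_s=x$. For $x<y$ outside a $\mu_s$-null set, and for all $t\geq s$, the law of $X_t$ is stochastically larger under $\E_y$ than under $\E_x$. Since $z\mapsto Kz-b(r,z)$ is increasing, the function $d(t)=\E_yX_t-\E_xX_t$ satisfies $d(t)\leq y-x+K\int_s^td(r)\,\dd r$. So $d(t)\leq e^K(y-x)$. For $f\in\HH$ the functions $z\mapsto z\pm f(z)$ are increasing, so $|\E_yf(X_t)-\E_xf(X_t)|\leq d(t)$.

Thus $P^{s,t}f$ is $e^K$-Lipschitz for all $s\leq t$. For $M\geq e^K$ the projections in \eqref{eq:scheme} have no effect, and $u_0=P^{s,t}f$. By Theorem \ref{thm:b}, $P=\D$.
\end{proof}

\begin{rem}
Theorem \ref{thm:b} also shows that the restriction of $\D$ to a subinterval is the canonical diffusion of the restricted curve. So $\D$ is defined on unbounded time intervals as well, and it is stationary if $\mu$, $a$ and $b$ do not depend on $t$.
\end{rem}

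\section{The strong Markov property}\label{sec:strong}

In this section probabilities and expectations refer to $\D$. Until \S\ref{ss:end} we fix $t_*\in\op]0,1]$ and an increasing Lipschitz function $f:\R\to[0,1]$. We set $Y_0=\D^{0,t_*}f(X_0)$ and, for $0<t\leq t_*$,
\[
Y_t=\limsup_{r\to t,\ r<t,\ r\in\Q}\D^{r,t_*}f(X_r).
\]

\begin{reminder}\label{rem:predictable}
The process $Y$ consists of the left limits of a bounded martingale, so it is almost surely left-continuous. On $\CC$, every $(\F_t)$-stopping time $\tau$ is predictable and $\F_\tau=\F_{\tau-}$. Hence the predictable stopping theorem gives
\[
Y_\tau=\E[f(X_{t_*})|\,\F_\tau]\quad\text{for every stopping time }\tau\leq t_* .
\]
See \cite[Chapters IV and VI]{DM}.
\end{reminder}

We have to show that $Y_t$ is a function of $(t,X_t)$ at all times simultaneously.

\subsection{An inequality at barriers}

An \emph{upper barrier} is a closed set $H\subset[0,t_*]\times\R$ such that $(t,x)\in H$ and $x'\geq x$ imply $(t,x')\in H$. \emph{Lower barriers} are defined symmetrically. With a barrier we associate the stopping time $\tau_H=t_*\wedge\inf\{t:(t,X_t)\in H\}$.

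\begin{defi}\label{def:approx}
An \emph{approximating sequence} is a sequence of Borel functions $v_n:[0,t_*]\times\R\to[0,1]$ such that:
\begin{itemize}
\item[\bf(1)] each $v_n(t,\cdot)$ is increasing,
\item[\bf(2)] for each fixed $t$, $v_n(t,X_t)\to Y_t$ almost surely,
\item[\bf(3)] $\limsup_n\E\,v_n(\tau_H,X_{\tau_H})\leq\E f(X_{t_*})$ for every upper barrier $H$, and $\liminf_n\E\,v_n(\tau_H,X_{\tau_H})\geq\E f(X_{t_*})$ for every lower barrier $H$.
\end{itemize}
\end{defi}

These properties persist if each $v_n$ is replaced by a convex combination of $v_n,v_{n+1},\dots$

\begin{lem}\label{lem:approx}
There exists an approximating sequence.
\end{lem}

\begin{proof}
For $n\geq\Lip f$, choose a partition $R_n$ of $[0,t_*]$ so fine that
\[
\eta_n=\E\Bigl[1\wedge n\sup_{|r-r'|\leq|R_n|}|X_r-X_{r'}|\Bigr]\longrightarrow0 .
\]
Let $u_k=B_k\D_ku_{k+1}$ be the scheme \eqref{eq:scheme} for $\D$, $M=n$ and $R_n$. Put $v_n(t,\cdot)=u_k$, where $r_k$ is the first point of $R_n$ in $[t,t_*]$. Property (1) is clear.

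Since $u_k$ is $n$-Lipschitz, $\|u_k-\D^{t,r_k}u_k\|_{L^1(\mu_t)}\leq\eta_n$. By Proposition \ref{pro:stable}, $v_n(t,\cdot)\to\D^{t,t_*}f$ in $L^1(\mu_t)$. For increasing functions this implies convergence $\mu_t$-almost everywhere: composed with the quantile function of $\mu_t$, they converge at each continuity point of the limit. This is (2).

Let $H$ be an upper barrier and $\tau=\tau_H$. We claim that for $k<N$ the function $q_k(x)=\P(\tau>r_k|\,X_{r_k}=x)$ is decreasing. Indeed,
\[
\one_{\{\tau>r_k\}}=\lim_{j\to\infty}\min\Bigl(1,\ j\min_{r\leq r_k}\dist((r,X_r),H)\Bigr).
\]
The inner minimum is a limit of minima over finite sets of times, and $\dist((r,x),H)$ is decreasing in $x$. So it suffices to consider a bounded decreasing function of $(X_{s_1},\dots,X_{s_l})$, with $s_1<\dots<s_l=r_k$. To condition it on $X_{r_k}$, integrate out $X_{s_1}$, then $X_{s_2}$, and so on, using the Markov property. The backward kernels are stochastically increasing, so each step yields a decreasing function of the remaining variables. The claim follows.

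Let $r_K$ be the first point of $R_n$ in $[\tau,t_*]$. Since $\{K>k\}=\{\tau>r_k\}\in\F_{r_k}$, the Markov property gives
\[
\E\,u_K(X_{r_K})-\E\,u_0(X_0)=\sum_{k<N}\la q_k,(\id-B_k)\D_ku_{k+1}\ra .
\]
Each term is nonpositive by Lemma \ref{lem:monotone}(c), because $q_k$ is decreasing and $\D_ku_{k+1}$ is increasing. Moreover $\E\,u_0(X_0)=\E f(X_{t_*})$, as couplings preserve integrals. Finally $v_n(\tau,X_\tau)=u_K(X_\tau)$, so
\[
\E\,v_n(\tau,X_\tau)\leq\E\,u_K(X_{r_K})+\eta_n\leq\E f(X_{t_*})+\eta_n .
\]
For a lower barrier $q_k$ is increasing, and the inequalities are reversed.
\end{proof}

For $s\in[0,t_*]$ and $\alpha,\beta\in\R$, consider the pieces of the graph of $X$ given by
\begin{align*}
Z^-_{s,\alpha}&=\{(t,X_t):\ s\leq t\leq t_*,\ Y\leq\alpha\text{ on }[s,t]\},\\
Z^+_{s,\beta}&=\{(t,X_t):\ s\leq t\leq t_*,\ Y\geq\beta\text{ on }[s,t]\}.
\end{align*}
Since $Y$ is left-continuous, these are random compact sets, possibly empty.

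\begin{lem}\label{lem:polar}
Let $(v_n)$ be an approximating sequence, $\underline v=\liminf_nv_n$ and $\overline v=\limsup_nv_n$. Every compact subset of $\{\underline v>\alpha\}$ is almost surely disjoint from $Z^-_{s,\alpha}$. Every compact subset of $\{\overline v<\beta\}$ is almost surely disjoint from $Z^+_{s,\beta}$.
\end{lem}

\begin{proof}
The two statements are symmetric, and we prove the first. Let $\Gamma\subset\{\underline v>\alpha\}$ be compact. We may assume that $\Gamma\subset[s,t_*]\times\R$. Let $D$ be its projection on the time axis. For $t\in D$ put
\[
\gamma(t)=\min\{x:(t,x)\in\Gamma\},\qquad w(t)=\underline v(t,\gamma(t))>\alpha .
\]
The set $H=\{(t,x):t\in D,\ x\geq\gamma(t)\}$ is an upper barrier. Write $\tau=\tau_H$. We first show that
\begin{equation}\label{eq:below}
Y_\tau\leq\underline v(\tau,X_\tau)\quad\text{almost surely.}
\end{equation}

For $c\in\Q$ let $D_c=\{t\in D:w(t)<c\}$. Choose a countable dense subset $D'_c$ of $D_c$ that contains the points of $D_c$ isolated from the left, of which there are countably many. Each point of $D_c\setminus D'_c$ is then the limit of a strictly increasing sequence in $D'_c$. The set $D'=\{t_*\}\cup\bigcup_cD'_c$ is countable and deterministic. By (2), almost surely $Y_r=\underline v(r,X_r)$ for all $r\in D'$. This gives \eqref{eq:below} on $\{\tau\in D'\}$.

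If $\tau\notin D'$, then $\tau\in D$ and $X_\tau\geq\gamma(\tau)$. For each rational $c>w(\tau)$, there are points $s_j\in D'_c$ increasing strictly to $\tau$. The barrier has not been reached at time $s_j$, so $X_{s_j}<\gamma(s_j)$ and, by (1),
\[
Y_{s_j}=\underline v(s_j,X_{s_j})\leq w(s_j)<c .
\]
By left-continuity $Y_\tau\leq c$. Hence $Y_\tau\leq w(\tau)\leq\underline v(\tau,X_\tau)$, and \eqref{eq:below} is proved.

Now Fatou's lemma, (3) and Reminder \ref{rem:predictable} give $\E\,\underline v(\tau,X_\tau)\leq\E f(X_{t_*})=\E Y_\tau$. So \eqref{eq:below} is almost surely an equality. But if $Z^-_{s,\alpha}$ meets $\Gamma$ at a point $(t,X_t)$, then $s\leq\tau\leq t$ and $(\tau,X_\tau)\in H$, so that $Y_\tau\leq\alpha<\underline v(\tau,X_\tau)$. This event is therefore negligible.
\end{proof}

\subsection{Separating two random compact sets}

We do not know whether $\underline v=\overline v$ at the exceptional points visited by $X$. The next lemma reduces this difficulty to a statement about a single measure. It is a Hahn--Banach argument of a classical type, compare \cite{Ra}.

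\begin{lem}\label{lem:separation}
Let $Z$ and $Z'$ be random compact subsets of a compact metric space $E$. At least one of the following holds.

{\bf(a)} There is a Borel set $A\subset E$ such that, almost surely, $Z\cap A=\varnothing$ and $Z'\subset A$.

{\bf(b)} There is a nonzero finite measure $m$ on $E$ such that, for every compact $\Gamma$,
\[
m(\Gamma)\leq\min\bigl(\P(Z\cap\Gamma\neq\varnothing),\,\P(Z'\cap\Gamma\neq\varnothing)\bigr).
\]
\end{lem}

\begin{proof}
For $\varphi\in C(E)$ put $p(\varphi)=\E\max_Z\varphi^+$ and $p'(\varphi)=\E\max_{Z'}\varphi^+$, with $\max_\varnothing=0$. The functional
\[
q(\psi)=\inf_{\varphi\in C(E)}\bigl(p(\varphi)+p'(\psi-\varphi)\bigr)
\]
is nonnegative, sublinear, and below $p$ and $p'$.

If $q(1)=0$, choose $\varphi_j$ with $\sum_j(p(\varphi_j)+p'(1-\varphi_j))<\infty$. Almost surely $\varphi_j^+\to0$ on $Z$ and $(1-\varphi_j)^+\to0$ on $Z'$. So $A=\{\liminf_j\varphi_j\geq1\}$ satisfies (a).

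If $q(1)>0$, the Hahn--Banach theorem gives a linear form $m\leq q$ with $m(1)=q(1)$. It is nonpositive on nonpositive functions, so it is a measure. Letting continuous functions decrease to $\one_\Gamma$ in the inequalities $m\leq p$ and $m\leq p'$, we get (b).
\end{proof}

\begin{pro}\label{pro:function}
There is a Borel function $v$ such that, almost surely, $Y_t=v(t,X_t)$ for all $t\in[0,t_*]$.
\end{pro}

\begin{proof}
Take rational numbers $\alpha<\beta$ and $s,s'\in[0,t_*]$. Apply Lemma \ref{lem:separation} to $Z=Z^-_{s,\alpha}$ and $Z'=Z^+_{s',\beta}$ in $E=[0,t_*]\times[-\infty,+\infty]$.

Suppose that (b) holds. The measure $m$ is then carried by $[0,t_*]\times\R$. The sequence given by Lemma \ref{lem:approx} is bounded in $L^2(m)$. By Mazur's lemma, passing to convex combinations, we obtain an approximating sequence that converges $m$-almost everywhere. But Lemma \ref{lem:polar} and the inner regularity of $m$ show that $\underline v\leq\alpha$ and $\overline v\geq\beta$ hold $m$-almost everywhere. This contradicts $m\neq0$.

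So (a) holds, with a set $A_{\alpha,\beta}^{s,s'}$. Put $A_{\alpha,\beta}=\bigcup_{s'}\bigcap_sA_{\alpha,\beta}^{s,s'}$. Almost surely this set contains every $Z^+_{s',\beta}$ and meets no $Z^-_{s,\alpha}$. If $Y_t<\alpha$, then by left-continuity $(t,X_t)\in Z^-_{s,\alpha}$ for some rational $s\leq t$, and similarly if $Y_t>\beta$. Hence almost surely, for all $t$ and all rational $\alpha<\beta$,
\[
Y_t>\beta\ \Longrightarrow\ (t,X_t)\in A_{\alpha,\beta}\ \Longrightarrow\ Y_t\geq\alpha .
\]
We may thus take $v(t,x)=\sup\{\alpha:(t,x)\in A_{\alpha,\beta}\text{ for some }\beta>\alpha\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}(b)}\label{ss:end}

Choose a countable family of increasing Lipschitz functions $f:\R\to[0,1]$ that separates probability measures. The map $\nu\mapsto(\int f\,\dd\nu)_f$ is a Borel injection, so it has a Borel left inverse. Apply Proposition \ref{pro:function} to these functions and to each dyadic $t_*\in\op]0,1]$. With Reminder \ref{rem:predictable}, we get a Borel kernel $k_{t_*}$ such that, for every stopping time $\tau$,
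\[
\law(X_{t_*}|\,\F_\tau)=k_{t_*}(\tau,X_\tau;\cdot)\quad\text{almost surely on }\{\tau\leq t_*\}.
\]
Define
\[
\Pi^{t_*}_{s,x}=\int\law\bigl((X_{t_*\vee t})_t\,\big|\,X_{t_*}=y\bigr)\,k_{t_*}(s,x;\dd y).
\]
By the Markov property at time $t_*$, the law of $(X_{t_*\vee t})_t$ given $\F_\tau$ is $\Pi^{t_*}_{\tau,X_\tau}$ on $\{\tau\leq t_*\}$.

Let $t_j(s)$ be the least positive multiple of $2^{-j}$ in $[s,1]$. Let $\Pi_{s,x}$ be the weak limit of $\Pi_{s,x}^{t_j(s)}$ if it exists, and a fixed measure otherwise. For every path, $(X_{t_j(\tau)\vee t})_t$ converges uniformly to $(X_{\tau\vee t})_t$. So the conditional laws given $\F_\tau$ converge almost surely, and $\Pi$ satisfies Definition \ref{def:strong}. Thus $\D$ is strongly Markov.

We have only used that $\D$ is a monotone Markov measure on $\CC$ satisfying the conclusion of Proposition \ref{pro:stable}. By Remark \ref{rem:reversed} its time reversal has the same properties, so it is strongly Markov too. Finally, a strongly Markov measure is Markov, and it is monotone by Lemma \ref{lem:exchange}.\qed

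\section{Examples and open questions}\label{sec:examples}

The first sentence of Theorem \ref{thm:c} follows from Theorem \ref{thm:a} and Reminder \ref{rem:mq}. We prove its points (a) and (b) in \S\ref{ss:ex1} and \S\ref{ss:ex2}. In both, $\mu$ consists of countably many atoms moving along $1$-Lipschitz curves, $a=0$, and $b$ is the velocity of these curves.

\subsection{A Markov-quantile process that is not strongly Markov}\label{ss:ex1}

Choose disjoint finite sets $D_n\subset\op]0,\frac12\clo[$, $n\geq1$, such that each component of $\op]0,\frac12\clo[\setminus(D_1\cup\dots\cup D_{n-1})$ contains at least $n$ points of $D_n$. Set
\[
x_n(t)=\sum_{k\geq n}2^{-k}\dist(t,D_k),\qquad\mu_t=\sum_{n\geq1}2^{-n-1}\bigl(\delta_{x_n(t)}+\delta_{-x_n(t)}\bigr).
\]
We have $0<x_{n+1}\leq x_n\leq2^{1-n}$, and $x_{n+1}(t)=x_n(t)$ exactly when $t\in D_n$. We work under $\mq$ and put $\tau=1\wedge\inf\{t:X_t=0\}$.\smallskip

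\noindent\emph{The origin is reached.} Paths are continuous and stay in the closed set formed by the curves $\pm x_n$ and the time axis. So a path on the curve $x_n$ can leave it only at a time of $D_{n-1}\cup D_n$. At a time $d\in D_n$, two atoms of masses $2^{-n-1}$ and $2^{-n-2}$ merge and split again. By the Markov property at $d$, a path located there goes on along $x_{n+1}$ with probability $\frac13$, whatever its past.

Suppose that a path is on $x_n$ just after a time $d_{n-1}\in D_{n-1}$, or just after $d_0=0$ if $n=1$. It has at least $n$ opportunities to pass to $x_{n+1}$ before the next point of $D_{n-1}\cup\{\frac12\}$. So it does, at a first time $d_n$, with conditional probability at least $1-(2/3)^n$. With probability at least
\[
\frac14\prod_{n\geq1}\bigl(1-(2/3)^n\bigr)>0,
\]
there are thus times $d_1<d_2<\dots<\frac12$ with $X_{d_n}=x_n(d_n)$. Then $X$ vanishes at their limit. Hence $\P(\tau<1)>0$.\smallskip

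\noindent\emph{The sign is remembered.} Every $\mu_t$ gives mass $\frac12$ to each open half-line. So the quantile couplings preserve the sign, and so do their products and the limits of these. Therefore $\sign X_1=\sign X_0\neq0$ almost surely.

If $\mq$ were strongly Markov, we would have $\sign X_0=\E[\sign X_1|\,\F_\tau]=h(\tau)$ on $\{\tau<1\}$, for a Borel function $h$. But $\mq$ is invariant under $X\mapsto-X$, by its characterization in Reminder \ref{rem:mq}. This symmetry preserves $\tau$ and changes the sign of $X_0$, a contradiction. Theorem \ref{thm:c}(a) is proved.\qed

\subsection{Two strongly Markov representations of the same curve}\label{ss:ex2}

Let $I$ be the set of dyadic numbers of $\op]0,1\clo[$. Write $|q|=n$ if $q$ is an odd multiple of $2^{-n}$, and give $q$ the mass $m(q)=2\cdot4^{-|q|}$. The total mass is $1$. Let $\theta$ be the continuous $1$-periodic function equal to $0$ on $[0,\frac14]$, equal to $1$ on $[\frac12,\frac34]$, and affine in between. For positive integers $N_n$ to be chosen, put $\ell_n=4^{-n}/N_n$ and
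\[
x_q(t)=\sum_{p<q}\ell_{|p|}+\ell_{|q|}\,\theta(N_{|q|}t),\qquad\mu_t=\sum_{q\in I}m(q)\,\delta_{x_q(t)} .
\]
Each atom shuttles between the two ends of its own gap of a Cantor set. The ranges of the curves $x_q$ are pairwise disjoint and ordered like $I$. So the quantile process picks $q$ with law $m$ and follows $x_q$. Its position at any time determines its whole path. It is therefore strongly Markov, and equal to $\mq$.

We identify every $L^2(\mu_t)$ with $L^2(m)$, so that $\mq^{s,t}=\id$. We shall build $T\in\Sy$ with $T^{0,1}\neq\id$. As $\mq\lo T\lo\D$, this will show that $\D\neq\mq$.\smallskip

\noindent\emph{Approximate systems.} Let $x^n_q$ be defined like $x_q$, with $\ell_k$ replaced by $0$ for $k>n$. Let $E^n_t$ be the conditional expectation in $L^2(m)$ given the increasing function $q\mapsto x_q^n(t)$. It is a monotone coupling of finite rank. It depends only on $N_1,\dots,N_n$ and $t$, and it is a step function of $t$. Let $T_n^{s,t}$ be the product, in chronological order, of the values of $E^n$ on its successive open intervals of constancy in $[s,t]$. Since these values are projections, $T_n$ is a consistent system.

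For $\varphi\in C_c^\infty(\R)$ put $\Phi^n_t(q)=\varphi(x^n_q(t))$. On the closure of an interval where $E^n$ has a constant value $E$, we have $E\Phi^n_t=\Phi^n_t$. It follows that
\[
T_n^{s,t}\Phi^n_t-\Phi_s^n=\int_s^tT_n^{s,r}\,\partial_r\Phi^n_r\,\dd r .
\]
The curves $x_q^n$ and their velocities converge to those of $x_q$, uniformly in $q$ and $t$. Hence $\delta_\varphi(T_n)\to0$. By Lemma \ref{lem:closed}, $(T_n)$ has a cluster point $T\in\Sy$.\smallskip

\noindent\emph{Choice of the frequencies.} Fix $N_1,\dots,N_n$ and an interval on which $E^n$ has a constant value $E$. Each level set of $q\mapsto x_q^n(t)$ that is not a singleton contains exactly one index $q$ with $|q|=n+1$. At stage $n+1$ this set splits into a left part, $\{q\}$ and a right part. The index $q$ is merged with the left part when $\theta(N_{n+1}t)=0$, and with the right part when $\theta(N_{n+1}t)=1$.

Call $E_-$ and $E_+$ the corresponding values of $E^{n+1}_t$. At the other times the partition is finer than both, so its projection is absorbed in products with $E_\pm$. The ranges of $E_-$ and $E_+$ intersect in the range of $E$. As the ranks are finite, $(E_-E_+)^j\to E$ in operator norm. Therefore $T_{n+1}^{0,1}\to T_n^{0,1}$ in operator norm as $N_{n+1}\to\infty$.

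Choose successively $N_{n+1}$ so that $\|T_{n+1}^{0,1}-T_n^{0,1}\|\leq2^{-n-2}$, for $n\geq0$. Then $\|T^{0,1}-T_0^{0,1}\|\leq\frac12$. Now $T_0^{0,1}$ is the projection onto the constants, which is at distance $1$ from $\id$. So $T^{0,1}\neq\id$, and Theorem \ref{thm:c}(b) is proved.\qed

\begin{rem}
Translating $\mu_t$ by $t$ in these two examples makes $\mu$ increasing for the stochastic order. So both phenomena also occur for the increasing Markov processes of \cite[Theorem A(b)]{BJ1}.
\end{rem}

\subsection{An example with additive noise}

\begin{ex}\label{ex:additive}
Let $K\subset[0,1]$ be the self-similar Cantor set made of two pieces of ratio $\frac18$. Let $p$ be the probability density proportional to $e^{-|x|}\min(1,\dist(x,K))^{1/2}$. The square roots of the lengths of the gaps of $K$ are summable. So $p$ is absolutely continuous, $p'$ is integrable and $1/p$ is locally integrable. The constant curve $\mu_t=p\,\dd x$ is a solution for $a=1$ and $b=p'/p$.

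Let $\gamma$ be a diffuse probability measure on $K$. For $\lambda\geq0$, consider the stationary regular diffusion with generator $\frac{\dd}{\dd m}\frac{\dd}{\dd s}$, where $\dd m=p\,\dd x$ and $\dd s=\dd x/p+\lambda\,\dd\gamma$. Since $p=0$ on $K$, every $\varphi\in C_c^\infty(\R)$ satisfies $\dd\varphi/\dd s=p\varphi'$, and so
\[
\frac{\dd}{\dd m}\frac{\dd\varphi}{\dd s}=\varphi''+b\varphi' .
\]
By the It\^o--Tanaka and occupation time formulas, all these diffusions are strongly Markov representations of $\mu$. They are distinct, since their scale functions are not affinely related. Thus Corollary \ref{cor:unique} fails without a condition on $b$. Singular changes of scale of this kind are known in the theory of Dirichlet forms, see \cite{LY}.
\end{ex}

\subsection{Open questions}

\subsubsection{Higher dimensions}
Does Problem \ref{problem}(a) have a positive answer in $\R^d$ for $d\geq2$? We have neither a proof nor a counterexample. Our argument needs an order for which additional mixing always moves a process upwards, and we know of no such order outside the line.

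\subsubsection{Singular characteristics}
Lowther's theorems cover martingales whose quadratic variation is not absolutely continuous, and those that jump across the gaps of the supports. Does Theorem \ref{thm:a} extend to quasimartingales of this kind? One would first need a substitute for Lemma \ref{lem:short}.

\end{document}
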